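\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathsf{Opt}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\simlb}{\textsc{SimultaneousLB}}
\newcommand{\greedy}[1]{\textsc{Greedy}$_{#1}$}

\title{Simultaneous Online and Random-order Load Balancing\\ by Swapping Two Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molinaro (SODA 2017) showed that a single online algorithm for $\ell_p$-norm
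load balancing on $m$ machines is $O(p)$-competitive under every arrival order
and has expected load $(1+O(\e))\OPT+O(p(m^{1/p}-1)/\e)$ under a random one.
His analysis views the algorithm as a primal-dual method, proves a regret bound
for its duals, and uses Hoeffding's comparison theorem to pass to independent
samples.

We give a short direct proof for the \textbf{same algorithm}, with slightly
better constants. It needs no online learning and no comparison or
concentration theorem. The random-order bound comes from one linearization
inequality and the fact that \textbf{swapping two jobs} leaves a uniformly
random order uniform.
\end{abstract}

\section{Introduction}

In $\ell_p$-\textsc{Generalized Load-balance}, a known number $n$ of jobs arrive
online and must be processed on $m$ machines. A job is a finite non-empty set
of \emph{options} in $[0,1]^m$, each listing the load that it would put on every
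machine. The algorithm must commit to an option $v^t$ of the $t$-th job before
it sees the next job. Its \emph{load} is $\|\sum_t v^t\|_p$, and $\OPT$ is the
least load achievable offline. Makespan minimization is the case $p=\infty$.

In the \textbf{worst-case} model the greedy algorithm is
$O(p)$-competitive~\cite{AAG95,Car08}. In the \textbf{random-order} model an
adversary picks the jobs, which are then shuffled uniformly. Here Gupta and
Molinaro~\cite{GM16} obtained makespan $(1+\e)\OPT+O(\frac{\log m}{\e})$ through
a connection with online learning (see also~\cite{AD15}). The main theorem of
Molinaro~\cite[Theorem 1.4]{Mol17} gives both kinds of guarantee at once. With
\[
  R:=\frac{p\,(m^{1/p}-1)}{\e},
\]
it says that for $p\in[2,\infty)$ and $\e\in(0,1]$ the algorithm
\simlb$(p,\e)$ is $O(p)$-competitive and has expected load at most
$(1+4\e)(\OPT+6R)$ in random order. It also has a version for $p=\infty$.

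Later work treats inputs that mix adversarial and i.i.d.\ jobs, for
$\ell_p$-norms~\cite{Mol21} and for more general norms~\cite{KMS24}. These
results again rest on regret bounds. They assume independent samples and lose a
constant factor on the stochastic part, so they do not imply the theorem above.
We know of no earlier proof of the full theorem other than the original one.

\subsection{Our results}

We prove the following form of Molinaro's theorem. The algorithm is recalled in
Section~\ref{sec:sim}.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and $\e\in(0,1]$. The load of \simlb$(p,\e)$ is
\begin{enumerate}
\item[(a)] at most $5ep\cdot\OPT$ in the worst-case model;
\item[(b)] at most $(1+\e)^2\,\OPT+5(1+\e)R$ in expectation in the random-order
model.
\end{enumerate}
For makespan on $m\ge2$ machines, \simlb$(\frac{5\ln m}{\e},\frac{\e}{5})$ is
$O(\frac{\log m}{\e})$-competitive in the worst case, and its expected makespan
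in random order is at most $(1+\e)\OPT+\frac{36\ln m}{\e}$.
\end{theorem}

Since $(1+\e)^2\le1+3\e$, this contains the original statement, constants
included. The lower bounds in~\cite{Mol17} are separate results, and we do not
revisit them.

\paragraph{Idea of the proof.}
Apart from a short initial phase, the algorithm is greedy for a shifted norm
and restarts halfway. A greedy step raises this norm by no more than the optimal
solution's option $o$ would. That increase is at most $(1+\e)\ip{g}{o}$, where
$g$ is the current gradient. We bound these inner products by two swaps.

First, $g$ cannot tell the current job from a \textbf{future} one. Hence
greedy's load on half of the jobs is essentially at most the optimal solution's
load on a random half. Second, to bound the latter we follow the optimal
solution's own partial sums. By convexity their gradient is, on average, at
least as aligned with a \textbf{past} job as with the current one. So each step
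costs essentially at most $\OPT/n$. Table~\ref{tab:compare} shows what these
arguments replace.

\begin{table}[t]
\centering\small
\begin{tabular}{p{0.16\textwidth}p{0.46\textwidth}p{0.27\textwidth}}
\toprule
Step & In \cite{Mol17} & Here\\
\midrule
Linearizing the load &
Two-sided gradient stability, a regret bound, and a proof that greedy nearly
best-responds (Lemma 2.1, Theorem 2.2, Lemma 5.3) &
A one-sided inequality (Lemma~\ref{lem:lin})\\[3pt]
Norm of a random prefix &
Hoeffding's comparison theorem~\cite{Hoe63}, then a learning algorithm run on
i.i.d.\ samples (Lemma 3.2) &
A swap of two arrivals (Lemma~\ref{lem:prefix})\\[3pt]
Worst case &
Dummy jobs and a refined greedy bound that invokes a lemma of~\cite{Car08}
(Lemma 5.2) &
One computation for all shifts (Theorem~\ref{thm:greedy}(a))\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

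\paragraph{What is borrowed.}
The algorithm, the shifted norm and inequality~\eqref{eq:compare} come
from~\cite{Mol17}, and Lemma~\ref{lem:lin} is a one-sided relative of the
telescoping argument in that paper's regret bound. Restarting halfway and
averaging over unseen jobs appear in~\cite{GM16,Mol17}. The statement of
Lemma~\ref{lem:prefix} is essentially~\cite[Lemma 3.2]{Mol17}. The worst-case
analysis adapts the standard $p$-th power argument~\cite{AAG95,Car08}; a short
version without a shift is in~\cite{KMS24}. Replacing a seen sample by an unseen
one is a familiar device in algorithmic stability, used without replacement
in~\cite{SKM21}. Our contribution is the swap-and-convexity proof of
Lemma~\ref{lem:prefix}, and the observation that applying the greedy rule
\emph{before} linearizing makes the primal-dual layer unnecessary.

\subsection{Roadmap and notation}

Section~\ref{sec:lin} proves the linearization, and Section~\ref{sec:swap}
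applies it to a random prefix. Section~\ref{sec:greedy} analyzes one run of the
shifted greedy algorithm in both models. Section~\ref{sec:sim} adds up three
such runs to obtain Theorem~\ref{thm:main}.

Fix $p\in(1,\infty)$ and $\e\in(0,1]$. We write $\|\cdot\|$ for $\|\cdot\|_p$
and $\ones$ for the all-ones vector. Vectors are compared coordinatewise, and
random vectors are set in bold. The norm is monotone on $\R^m_+$, so the optimum
of any subset of the jobs is at most $\OPT$.

\section{The shifted norm and its linearization}\label{sec:lin}

Let $a=p/\e$. For $u\in\R^m_+$ define
\[
  N(u)=\|a\ones+u\|
  \qquad\text{and}\qquad
  g(u)_i=\Big(\frac{a+u_i}{N(u)}\Big)^{p-1}.
\]
The vector $g(u)$ has $\ell_{p/(p-1)}$-norm $1$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
  \ip{g(u)}{x}\le\|x\|\quad\text{for all }x\in\R^m,
  \qquad\text{with equality at }x=a\ones+u.
\end{equation}
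We also have $N(u)\ge a+\|u\|$. This is clear for $u=0$, and otherwise follows
from $\ones\ge u/\|u\|$. Since $N(0)=a+R$, it can be written as
\begin{equation}\label{eq:compare}
  \|u\|\le R+N(u)-N(0).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $o^1,\dots,o^T\in[0,1]^m$. Suppose that $u^0=0$ and
$u^1,\dots,u^T\in\R^m_+$ satisfy $N(u^t)\le N(u^{t-1}+o^t)$ for every $t$. Then
\[
  \|u^T\|\le R+(1+\e)\sum_{t=1}^T\ip{g(u^{t-1})}{o^t}.
\]
\end{lemma}

\begin{proof}
Take $u\in\R^m_+$ and $o\in[0,1]^m$, and put $w=a\ones+u$. Then
$p\,o_i/w_i\in[0,\e]$. On this interval $e^y\le1+y+y^2\le1+(1+\e)y$, so
\[
  (w_i+o_i)^p\le w_i^p\,e^{p\,o_i/w_i}\le w_i^p+(1+\e)\,p\,w_i^{p-1}o_i .
\]
Summing over $i$ and applying Bernoulli's inequality gives
\[
  N(u+o)^p\le N(u)^p+p\,N(u)^{p-1}(1+\e)\ip{g(u)}{o}
  \le\big(N(u)+(1+\e)\ip{g(u)}{o}\big)^p .
\]
Hence $N(u^t)-N(u^{t-1})\le(1+\e)\ip{g(u^{t-1})}{o^t}$. Sum over $t$ and
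use~\eqref{eq:compare}.
\end{proof}

\section{Handling the random order by swaps}\label{sec:swap}

Fix an optimal solution before the order is drawn. Let $\bo^t$ be the option it
uses for the job that arrives at time $t$, and let $\bP^t=\bo^1+\dots+\bo^t$.
Thus $\|\bP^n\|=\OPT$ in every order.

Swapping the arrivals at two fixed times $s$ and $t$ does not change the
distribution of the order. In particular, if a vector $\bg$ is determined by the
first $t-1$ arrivals, then
\begin{equation}\label{eq:future}
  \E\ip{\bg}{\bo^t}=\E\ip{\bg}{\bo^s}\qquad\text{for all }s\ge t.
\end{equation}
For $\bg=g(\bP^{t-1})$ this extends to $s<t$ as an inequality, which is all that
the next lemma needs.

\begin{lemma}\label{lem:prefix}
For $1\le T\le n$ we have $\E\|\bP^T\|\le R+(1+\e)\frac{T}{n}\OPT$.
\end{lemma}

\begin{proof}
Fix $t$ and let $\bg=g(\bP^{t-1})$. For $s<t$, swapping arrivals $s$ and $t$
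turns $\bP^{t-1}$ into $\bP'=\bP^{t-1}+\bo^t-\bo^s$, so
$\E N(\bP')=\E N(\bP^{t-1})$. On the other hand, \eqref{eq:holder} gives
\[
  N(\bP')\ge\ip{\bg}{a\ones+\bP'}=N(\bP^{t-1})+\ip{\bg}{\bo^t-\bo^s}.
\]
Taking expectations yields $\E\ip{\bg}{\bo^t}\le\E\ip{\bg}{\bo^s}$.
By~\eqref{eq:future} this also holds for $s\ge t$. Averaging over all $n$ values
of $s$ and using~\eqref{eq:holder} again, we get
\[
  \E\ip{\bg}{\bo^t}\le\frac1n\,\E\ip{\bg}{\bP^n}\le\frac{\OPT}{n}.
\]
Now apply Lemma~\ref{lem:lin} with $u^t=\bP^t$ and take expectations.
\end{proof}

\section{Greedy algorithm with a shift}\label{sec:greedy}

For a shift $b\ge0$, consider the following algorithm.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm} \greedy{b}. Start from $S^0=0$. At time $t$, choose an option
$v$ of the current job that minimizes $\|b\ones+S^{t-1}+v\|$, breaking ties by a
fixed rule, and set $S^t=S^{t-1}+v$.}}
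\end{center}

\begin{theorem}\label{thm:greedy}
On an instance with $n$ jobs, \greedy{b} satisfies the following.
\begin{enumerate}
\item[(a)] For every $b\ge0$ and every order,
$\|b\ones+S^n\|-\|b\ones\|\le ep\cdot\OPT$.
\item[(b)] For $b=a$, a random order and $1\le T\le\frac{n+1}{2}$,
\[
  \E\|\bS^T\|\le(1+\e)^2\,\frac{T}{n}\,\OPT+(2+\e)R .
\]
\end{enumerate}
\end{theorem}

\paragraph{Analysis in the worst-case model.}
Define $o^t$ and $P^n$ as in Section~\ref{sec:swap}, for the given order. Put
$x_t=\|b\ones+S^t\|$ and $z=b\ones+S^n+P^n$. We may assume $x_n>p\cdot\OPT$,
since otherwise (a) is immediate. Then $\|z\|\le x_n+\OPT\le(1+\frac1p)x_n$.

As $b\ones+S^{t-1}+o^t\le z$, the greedy rule and the mean value theorem in each
coordinate give
\[
  x_t^p-x_{t-1}^p
  \le\|b\ones+S^{t-1}+o^t\|^p-\|b\ones+S^{t-1}\|^p
  \le p\sum_i z_i^{p-1}o^t_i .
\]
Sum over $t$. Using $x_0\le x_n$ on the left and H\"older's inequality on the
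right, we obtain
\[
  x_n^{p-1}(x_n-x_0)\le x_n^p-x_0^p\le p\,\|z\|^{p-1}\,\OPT
  \le ep\,x_n^{p-1}\,\OPT .
\]
Dividing by $x_n^{p-1}$ proves (a).

\paragraph{Analysis in the random-order model.}
Let $\bW=\bo^T+\dots+\bo^{2T-1}$. This is defined because $2T-1\le n$, and it
has the same distribution as $\bP^T$. For $t\le T$, average~\eqref{eq:future}
over $s=T,\dots,2T-1$ and use~\eqref{eq:holder}:
\[
  \E\ip{g(\bS^{t-1})}{\bo^t}=\frac1T\,\E\ip{g(\bS^{t-1})}{\bW}
  \le\frac1T\,\E\|\bP^T\| .
\]
The greedy rule ensures $N(\bS^t)\le N(\bS^{t-1}+\bo^t)$, so
Lemma~\ref{lem:lin} applies with $u^t=\bS^t$. It gives
$\E\|\bS^T\|\le R+(1+\e)\,\E\|\bP^T\|$, and Lemma~\ref{lem:prefix} then proves
(b). \qed

\section{Algorithm \simlb}\label{sec:sim}

Molinaro's algorithm consists of three greedy runs.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm} \simlb$(p,\e)$ \cite{Mol17}.
\begin{enumerate}
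\item Run \greedy{0} up to and including the first time $\tau$ at which its load
exceeds $R$. If there is no such time, let $\tau=n$.
\item Cut the remaining $n-\tau$ time steps into two consecutive blocks, of
lengths $\lceil\frac{n-\tau}{2}\rceil$ and $\lfloor\frac{n-\tau}{2}\rfloor$. Run
a fresh copy of \greedy{a} on each block.
\end{enumerate}}}
\end{center}

Step 2 is called \textsc{SmoothGreedy} in~\cite{Mol17}, where it is written with
the potential $\psi_{\e,p}=N-a$. We now prove Theorem~\ref{thm:main}. By the
triangle inequality, it is enough to add up the loads of the three runs.

\paragraph{Worst-case model.}
By Theorem~\ref{thm:greedy}(a) with $b=0$, the first run has load at most
$ep\cdot\OPT$. If any jobs remain, then this load exceeded $R$, so
$R\le ep\cdot\OPT$. By~\eqref{eq:compare} and Theorem~\ref{thm:greedy}(a) with
$b=a$, each block then has load at most $R+ep\cdot\OPT\le2ep\cdot\OPT$. The total
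is at most $5ep\cdot\OPT$.

\paragraph{Random-order model.}
If $m=1$, every run picks the smallest option and the algorithm is optimal. For
$m\ge2$ we have $\e R=p(m^{1/p}-1)\ge\ln m>\frac12$, and hence
$m^{1/p}\le1+\e R\le3\e R$. One job adds at most $m^{1/p}$ to the load, so the
first run has load at most $(1+3\e)R$.

Condition on the stopping time $\tau$ and the first $\tau$ arrivals. The
remaining $n'=n-\tau$ jobs are in uniformly random order, and their optimum is at
most $\OPT$. Each block has length at most $\frac{n'+1}{2}$, so
Theorem~\ref{thm:greedy}(b), for this instance of $n'$ jobs, applies to the first
block. It applies to the second as well, because moving that block to the front
keeps the order uniform and does not affect the run on it. (An empty block has
load $0$.) The two lengths add up to $n'$, so the expected total load is at most
\[
  (1+3\e)R+(1+\e)^2\,\OPT+2(2+\e)R=(1+\e)^2\,\OPT+5(1+\e)R .
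\]

\paragraph{The case $p=\infty$.}
Let $\OPT_\infty$ be the optimal makespan. We use the two bounds just proved with
$\delta=\e/5$ in place of $\e$ and with $p=(\ln m)/\delta>2$. Then
$m^{1/p}=e^\delta$, so $\|u\|_\infty\le\|u\|_p\le e^\delta\|u\|_\infty$ for all
$u$, and $R=p(e^\delta-1)/\delta\le(1+\delta)p$. The makespan is therefore always
at most $5e^{1+\delta}p\cdot\OPT_\infty=O(\frac{\log m}{\e})\,\OPT_\infty$. In
random order its expectation is at most
\[
  e^{3\delta}\,\OPT_\infty+5(1+\delta)^2p
  \le(1+\e)\,\OPT_\infty+\frac{36\ln m}{\e},
\]
where we used $e^{3\e/5}\le2^\e\le1+\e$ and $\delta\le\frac15$. This completes
the proof of Theorem~\ref{thm:main}. \qed

\end{document}
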